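\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tcolorbox,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\eset}{\mathcal{E}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{Online Correlated Selection with Acyclic Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online correlated selection (OCS), pairs of elements arrive one by one, and an
algorithm must pick one element of each pair on the spot. Its quality is a number
$\gamma$ that measures how negatively correlated the picks are across consecutive
appearances of an element. Gao, He, Huang, Nie, Yuan, and Zhong (2021) placed the
optimal $\gamma$ between $0.167$ and $0.25$. We raise the lower bound to $0.182$,
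using constant time per round. Our starting point is a flag-based algorithm of Gao et
al. It has the ideal correlation $\frac14$ on consecutive appearances, but it is not
a $\gamma$-OCS for any $\gamma\ge0$. We trace the failure to cycles in a graph of
parity constraints, and remove all such cycles online by occasionally resampling
flags. We also show that this method cannot go beyond $\frac{5}{24}$. Whether
$\frac14$ is attainable remains open.
\end{abstract}

\section{Introduction}

Suppose that an online matching algorithm narrows each arriving request down to two
candidates and then tosses a coin. With independent coins, a candidate that is
shortlisted $k$ times is passed over every time with probability $2^{-k}$. This is too
often to beat the competitive ratio $\frac12$ of the greedy algorithm. Fahrbach,
Huang, Tao, and Zadimoghaddam~\cite{FHTZ} isolated the task of doing better as
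\emph{online correlated selection} (OCS), and used it to break the $\frac12$ barrier
for edge-weighted online bipartite matching.

A $\gamma$-OCS must protect every element on \emph{every subset} of the rounds that
contain it. Compared with independent coins, the probability of missing the element
throughout the subset has to drop by a factor $1-\gamma$ for each two consecutive
appearances in the subset. Fahrbach et al.\ achieved $\gamma=0.109$ and asked for the
best possible value. Gao, He, Huang, Nie, Yuan, and Zhong~\cite{GHHNYZ} achieved
$0.167$ and ruled out every $\gamma>\frac14$. Later work has concentrated on variants
with more than two candidates per round, and to our knowledge neither bound has moved
since.

There is a natural candidate for reaching $\frac14$. For a weaker requirement that
suffices in matching, Gao et al.\ designed what we will call the \emph{flag
algorithm}. Each element holds a random bit, its flag. Each round probes one of its two
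elements at random, selects that element if its flag is $1$ and the other element if
it is $0$, and then flips the probed flag. This has exactly the right behavior on any
two rounds. The difficulty is that the definition leaves no room at all on subsets
without consecutive appearances. There, even a tiny positive correlation is fatal.

\begin{tcolorbox}[colback=black!7,arc=0pt,boxrule=.5pt]
\textbf{Example.} Consider the nine rounds
\[
\{e,f\},\ \{e,d_1\},\ \{e,g\},\ \{f,g\},\ \{f,g\},\ \{e,d_2\},\ \{e,f\},\
\{e,d_3\},\ \{e,g\}.
\]
Rounds $4$ and $5$ flip two flags in total, so they either change both of the flags of
$f$ and $g$ or change neither. As a result, the flag algorithm misses $e$ in all of
rounds $1,3,7,9$ with probability $\frac{17}{256}$
(Proposition~\ref{prop:example}). Every $\gamma$-OCS must keep this probability at
most $\frac{16}{256}$.
\end{tcolorbox}

\subsection{Our Contributions}

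\paragraph{Informal Theorem.}
\emph{There is a $0.182$-OCS that takes constant time per round.}

\begin{table}[h]
\centering
\caption{Bounds on the largest $\gamma$ for which a $\gamma$-OCS exists.}
\smallskip
\begin{tabular}{lccc}
\toprule
 & Fahrbach et al.~\cite{FHTZ} & Gao et al.~\cite{GHHNYZ} & \textbf{This Paper}\\
\midrule
Algorithm & $0.109$ & $0.167$ & $\mathbf{0.182}$\\
Hardness & $\gamma<1$ & $\gamma\le\frac14$ & --\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Parity Constraints and Cycles.}
Under the flag algorithm, missing an element on a subset of rounds amounts to a system
of parity constraints on the probes. Each probe occurs in at most two constraints, so
the system is a graph. This description is due to Gao et al., who bound the
probability of satisfying the system with a maximal matching of the graph. We use the
signs of the constraints as well. A component that is a \emph{tree} either behaves
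like independent coins or is unsatisfiable, and both cases are harmless. Only cycles
can do damage, and the example is the shortest one. See Section~\ref{sec:flag}.

\paragraph{Cutting the Cycles Online.}
We \emph{cut} between two appearances of an element by resampling its flag. A cut
gives up the correlation between those two appearances, so cuts must be rare, and they
must not be strongly correlated with each other. We place them with a four-state
automaton for each element. The two automata in a round share one fair coin. This is
enough coordination to exclude every cycle, yet each automaton on its own remains a
Markov chain that does not depend on the instance. See Section~\ref{sec:cut}.

\paragraph{What Remains Open.}
We do not determine the optimal $\gamma$. Section~\ref{sec:limits} shows that our
framework cannot certify more than $\frac5{24}\approx0.208$, so reaching $\frac14$
needs another idea. Nor does our result improve the best competitive ratio for
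edge-weighted matching. The known reduction~\cite{BC,GHHNYZ} turns a $\gamma$-OCS into
the ratio $\frac{3+2\gamma}{6+3\gamma}$, which stays below the ratios cited next even
at $\gamma=\frac14$, except for the two-way ratio $0.519$.

\subsection{Other Related Works}

\paragraph{Two-way Selection.}
The $0.109$-OCS of~\cite{FHTZ} matches rounds to each other and selects oppositely in
matched rounds. The $0.167$-OCS of~\cite{GHHNYZ} first builds a random forest on the
rounds and then runs an automaton along it. We borrow its division of labor: one
procedure builds a random structure with an exponential moment guarantee, and another
selects elements given the structure. The structures themselves differ. Their forest
says which earlier round a round listens to. In our algorithm a round may listen
through both of its elements, and the forest appears only in the analysis.

\paragraph{Multi-way Selection and Online Matching.}
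For edge-weighted matching with free disposal, the flag algorithm gives the ratio
$0.519$~\cite{GHHNYZ}. Shin and An~\cite{SA} studied selection among three elements,
and Blanc and Charikar~\cite{BC} obtained $0.5368$ with multi-way selection. Huang,
Patton, Yang, and Zhao~\cite{HPYZ} obtained $0.556$ with correlated exponential
clocks. The best ratio that we know of is $0.6$, by Farhadi and
Hajiaghayi~\cite{FH}.

\section{Preliminaries}

An \emph{online selection instance} is a sequence $\eset^1,\dots,\eset^T$ of pairs of
distinct elements, fixed before the algorithm draws its randomness. In round $t$ the
algorithm learns $\eset^t$ and selects one of its two elements. We say that $e$ is
\emph{unselected in} a set of rounds $T'$ if no round of $T'$ selects $e$.

The \emph{rounds of} $e$ are those whose pairs contain $e$. If $s<t$ are rounds of $e$
with no round of $e$ between them, then $(s,t)_e$ is an \emph{arc of} $e$. It is the
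\emph{out-arc} of $e$ at $s$ and the \emph{in-arc} of $e$ at $t$. A \emph{consecutive
subsequence} for $e$ is a nonempty set of rounds of $e$ that is connected by arcs
of $e$.

\begin{definition}[$\gamma$-OCS, \cite{FHTZ}]
An online algorithm is a \emph{$\gamma$-OCS} if the following holds for every instance
and every element $e$. Whenever $T'$ is a disjoint union of consecutive subsequences
for $e$, of lengths $k_1,\dots,k_m$,
\[
\Pr[\,e\text{ is unselected in }T'\,]\le\prod_{i=1}^m2^{-k_i}(1-\gamma)^{k_i-1}.
\]
\end{definition}

Let $F$ be the set of arcs of $e$ that join two rounds of the same subsequence. Then
$|F|=\sum_i(k_i-1)$, and the right-hand side equals $2^{-|T'|}(1-\gamma)^{|F|}$. We
will use the guarantee in this form.

\section{Improved Algorithm for OCS}

\subsection{Definitions}

A \emph{cut set} $C$ is any set of arcs. Deleting $C$ breaks the rounds of each
element into maximal consecutive subsequences, which we call its \emph{segments}.
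Segments of different elements are regarded as different objects. Thus every round
lies in exactly two segments, one for each of its elements.

\begin{definition}[Acyclic Cut Set]
A round is a \emph{crossing} if it is neither the first nor the last round in either
of its two segments. The \emph{crossing graph} is the multigraph with a vertex for
each segment, and an edge for each crossing that joins its two segments. A cut set is
\emph{acyclic} if its crossing graph is a forest. Two parallel edges count as a cycle.
\end{definition}

\begin{definition}[Cut Constructor]
A \emph{cut constructor} is a randomized online algorithm that always outputs an
acyclic cut set $C$, and decides whether $(s,t)_e\in C$ by the time it has processed
the pair $\eset^t$. It is an \emph{$r$-cut constructor} if for every element $e$ and
every set $F$ of arcs of $e$,
\begin{equation}\label{eq:constructor}
\E\Big(\frac43\Big)^{|F\cap C|}\le\Big(1+\frac r3\Big)^{|F|}.
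\end{equation}
\end{definition}

The right-hand side is what we would get by cutting the arcs independently with
probability $r$.

\subsection{Roadmap}

\begin{theorem}\label{thm:main}
There is a $0.182$-OCS that takes constant time per round.
\end{theorem}

The proof has two ingredients, established in Sections~\ref{sec:cut}
and~\ref{sec:flag} respectively.

\begin{lemma}\label{lem:constructor}
Algorithm~1 is a $0.272$-cut constructor.
\end{lemma}

\begin{lemma}\label{lem:selection}
Fix an acyclic cut set $C$, an element $e$, a set $T'$ of rounds of $e$, and a set $F$
of arcs of $e$ with both ends in $T'$. Algorithm~2 leaves $e$ unselected in $T'$ with
probability at most
\[
2^{-|T'|}\Big(\frac34\Big)^{|F\setminus C|}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each round, run Algorithm~1 and then Algorithm~2, with independent randomness.
Both take constant time. Algorithm~1 never looks at the selections, so we may
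condition on $C$ and apply Lemma~\ref{lem:selection}. Averaging over $C$ and using
Eqn.~\eqref{eq:constructor} with $r=0.272$, the probability that $e$ is unselected in
$T'$ is at most
\[
2^{-|T'|}\Big(\frac34\Big)^{|F|}\,\E\Big(\frac43\Big)^{|F\cap C|}
\le2^{-|T'|}\Big(1-\frac{1-r}4\Big)^{|F|}.
\]
Finally, $\frac{1-r}4=0.182$.
\end{proof}

\subsection{Cut Constructor}\label{sec:cut}

\subsubsection{Algorithm}

A crossing that is the second round of one of its segments cannot close a cycle,
because that segment has no earlier crossing. The constructor puts one element of each
round \emph{on duty}. If the round comes later than second in that element's segment,
the element cuts an adjacent arc, so that the round is not a crossing. The state of an
element records the position of its next round within the segment, capped at $4$. We
start from a random state to hide this position from the instance.

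\begin{tcolorbox}[colback=white,arc=0pt,boxrule=.5pt,
  title={Algorithm 1: $0.272$-Cut Constructor}]
\textbf{State variables:} a state in $\{1,2,3,4\}$ for each element, drawn
independently at its first appearance from
$\pi=\big(\frac3{15},\frac4{15},\frac4{15},\frac4{15}\big)$.

\smallskip
\textbf{For each round $t$:} put a uniformly random element of $\eset^t$ on duty.
Then update each of the two elements according to its current state.
\begin{itemize}
\item State $1$: move to state $2$.
\item State $2$: move to state $3$.
\item State $3$ or $4$, not on duty: move to state $4$.
\item State $3$, on duty: with probability $\frac12$, cut its in-arc at $t$ and move
to state $2$. Otherwise, cut its out-arc at $t$ and move to state $1$.
\item State $4$, on duty: cut its out-arc at $t$ and move to state $1$.
\end{itemize}
The cut of an out-arc takes effect when the element next appears. Cutting an arc that
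does not exist has no effect on $C$.
\end{tcolorbox}

The option of cutting the in-arc in state $3$ is not needed for acyclicity. It weakens
the positive correlation between cuts that are three arcs apart.

\subsubsection{Acyclicity}

\begin{lemma}\label{lem:acyclic}
Algorithm~1 always outputs an acyclic cut set.
\end{lemma}

\begin{proof}
We first show that every crossing $t$ is the second round in the segment of the
element $f$ that is on duty at $t$. Since $t$ is a crossing, both arcs of $f$ at $t$
exist and are not cut. Hence $f$ enters round $t$ in state $1$ or $2$. Let $s$ be the
previous round of $f$. State $1$ would mean that $f$ cut its out-arc at $s$, which is
its in-arc at $t$. So the state is $2$, and there are two ways to reach it:
\begin{itemize}
\item Element $f$ cut its in-arc at $s$.
\item Element $f$ entered round $s$ in state $1$. Then either $s$ is the first round
of $f$, or $f$ cut the arc leading to $s$ in its preceding round.
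\end{itemize}
Either way $s$ is the first round of its segment, so $t$ is the second. In particular,
this segment has no crossing before $t$.

Now suppose that the crossing graph has a cycle, and let $t$ be the latest crossing on
it. Each of the two segments joined by $t$ is incident to another edge of the cycle,
and thus has a crossing before $t$. This is a contradiction.
\end{proof}

\subsubsection{Properties of the Automaton}

Fix an element $e$, and let $X_j$ be its state on entering its $j$-th round. In each
of its rounds, $e$ is on duty with probability $\frac12$ independently of the past.
Therefore $(X_j)$ is a Markov chain with transition matrix
\[
P=\begin{bmatrix}
0&1&0&0\\ 0&0&1&0\\ \frac14&\frac14&0&\frac12\\[2pt] \frac12&0&0&\frac12
\end{bmatrix}.
\]
Since $\pi P=\pi$, the chain is stationary. For convenience we let it continue after
the last round of $e$. The \emph{$j$-th arc} of $e$ joins its $j$-th and $(j+1)$-th
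rounds.

\begin{lemma}\label{lem:visit}
The $j$-th arc of $e$ is cut if and only if $X_{j+2}=2$.
\end{lemma}

\begin{proof}
The arc is cut as an out-arc exactly when $X_{j+1}=1$. It is cut as an in-arc exactly
when $X_{j+1}=3$ and $X_{j+2}=2$. State $1$ always leads to state $2$, and these are
the only two transitions into state $2$.
\end{proof}

So each arc is cut with probability $\frac4{15}$, and the dependence among the cuts is
governed by the return probabilities $u_k=P^k(2,2)$.

\begin{lemma}\label{lem:return}
We have $\sum_{k\ge1}\max\{u_k-0.267,\,0\}\le0.049$.
\end{lemma}

\begin{proof}
Starting from state $2$, the first return takes $2$ steps with probability $\frac14$,
takes $3$ steps with probability $\frac14$, and takes $k\ge4$ steps with probability
$2^{2-k}$. The generating function of the return time is thus
\[
G(z)=\frac{z^2}4+\frac{z^3}4+\frac{z^4}{4-2z}=\frac{2z^2+z^3+z^4}{8-4z}.
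\]
By the renewal equation,
\[
\sum_{k\ge0}u_kz^k=\frac1{1-G(z)}=\frac{8-4z}{8-4z-2z^2-z^3-z^4}.
\]
Hence $u_0=1$, $u_1=0$, and, with $u_k=0$ for negative $k$,
\begin{equation}\label{eq:recurrence}
u_k=\frac{4u_{k-1}+2u_{k-2}+u_{k-3}+u_{k-4}}8\qquad\text{for all }k\ge2 .
\end{equation}
This gives the following values.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccccccccc}
k&1&2&3&4&5&6&7&8&9&10&11&12\\ \hline
u_k&0&\frac14&\frac14&\frac5{16}&\frac14&\frac{17}{64}&\frac{17}{64}&
\frac{69}{256}&\frac{17}{64}&\frac{273}{1024}&\frac{273}{1024}&\frac{1093}{4096}
\end{array}
\]
Only $u_4$ and $u_8$ exceed $0.267$ in this table. By Eqn.~\eqref{eq:recurrence},
each later term is a convex combination of the four terms before it, so all later
terms are below $0.267$ too. The sum in the lemma is therefore
$\frac5{16}+\frac{69}{256}-0.534<0.049$.
\end{proof}

\subsubsection{Analysis: Proof of Lemma~\ref{lem:constructor}}

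Given Lemma~\ref{lem:acyclic}, it remains to prove Eqn.~\eqref{eq:constructor} for
$r=0.272$. Let $a_1<\dots<a_n$ be the indices of the arcs in $F$, and let $Y_i$
indicate that the $a_i$-th arc is cut. Define
\[
Z_i=\E\prod_{j\le i}\Big(1+\frac{Y_j}3\Big),\qquad D_i=Z_i-Z_{i-1}\ge0,
\]
where $Z_0=1$. The left-hand side of Eqn.~\eqref{eq:constructor} is $Z_n$. It
suffices to show by induction on $i$ that
\begin{equation}\label{eq:induction}
D_i\le\frac r3\,Z_{i-1}.
\end{equation}

Expanding the product gives
\[
D_i=\sum_{A\subseteq\{1,\dots,i\}\,:\,i\in A}3^{-|A|}\,
\Pr[\,Y_j=1\text{ for all }j\in A\,].
\]
Separate the set $A=\{i\}$, and group the other sets by their second largest member
$j$. By Lemma~\ref{lem:visit} and the Markov property,
\[
3D_i=\frac4{15}+\sum_{j<i}D_j\,u_{a_i-a_j}.
\]
The differences $a_i-a_j$ are distinct positive integers. Also, the inductive
hypothesis gives $D_j\le\frac r3Z_{j-1}\le\frac r3Z_{i-1}$ for all $j<i$. Using
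$\frac4{15}<0.267$ and Lemma~\ref{lem:return},
\begin{align*}
3D_i&\le0.267\Big(1+\sum_{j<i}D_j\Big)+0.049\cdot\frac r3\,Z_{i-1}\\
&=\Big(0.267+0.049\cdot\frac{0.272}3\Big)Z_{i-1}\\
&\le0.272\,Z_{i-1}.
\end{align*}
This proves Eqn.~\eqref{eq:induction}, including the base case $i=1$ in which the sums
are empty. \qed

\subsection{Flag Selection}\label{sec:flag}

\subsubsection{Algorithm}

Algorithm~2 is the flag algorithm of~\cite{GHHNYZ}, except that every segment has its
own flag.

\begin{tcolorbox}[colback=white,arc=0pt,boxrule=.5pt,
  title={Algorithm 2: Flag Selection with Cuts}]
\textbf{Input:} an instance and a cut set $C$, both revealed online.

\smallskip
\textbf{State variables:} a flag in $\{0,1\}$ for each element.

\smallskip
\textbf{For each round $t$:}
\begin{enumerate}
\item For each element of $\eset^t$ whose in-arc at $t$ is absent or belongs to $C$,
draw a new uniformly random flag.
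\item \emph{Probe} a uniformly random element of $\eset^t$ and read its flag.
\item If the flag is $1$, select the probed element. Otherwise, select the other one.
\item Flip the flag of the probed element.
\end{enumerate}
\end{tcolorbox}

\subsubsection{Links and Parity Constraints}

Fix a cut set $C$, an element $e$, and a set $T'$ of rounds of $e$. Throughout this
subsection, we condition on the probes of the rounds in $T'$. The remaining randomness
consists of the initial flags of the segments and the probes of the rounds outside
$T'$. These are independent fair bits.

\begin{definition}[Link]
A \emph{link on} an element $f$, possibly $f=e$, is a pair of rounds $s<t$ in $T'$
such that both probe $f$, both lie in the same segment of $f$, and no round of $T'$
between them probes $f$. For such a link $\lambda$, let $I_\lambda$ be the set of
rounds of $f$ that lie strictly between $s$ and $t$ and are not in $T'$. Let
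$N_\lambda$ be the number of rounds in $I_\lambda$ that probe $f$.
\end{definition}

Let $L$ denote the number of links. The next lemma holds for every cut set.

\begin{lemma}\label{lem:links}
Conditioned on the probes in $T'$,
\[
\Pr[\,e\text{ is unselected in }T'\,]
=2^{L-|T'|}\;\Pr[\,N_\lambda\text{ is odd for every link }\lambda\,].
\]
\end{lemma}

\begin{proof}
A round of $T'$ fails to select $e$ exactly when it probes $e$ and reads $0$, or
probes another element and reads $1$. In particular, the required reading depends only
on which element is probed.

Group the rounds of $T'$ by the segment whose flag they read. The links are the pairs
of successive rounds within a group, so there are $|T'|-L$ groups. Element $e$ is
unselected in $T'$ if and only if both of the following hold:
\begin{enumerate}
\item The first round of every group reads the required value.
\item The two rounds of every link read the same value.
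\end{enumerate}
Between the two readings of a link $\lambda$, the flag is flipped once by the first
round of the link and $N_\lambda$ more times. So the second condition says that every
$N_\lambda$ is odd, and it depends only on the probes. Given all the probes, the first
reading in a group is the initial flag of its segment plus a known bit. Different
groups have different segments. Hence the first condition holds with probability
$2^{-(|T'|-L)}$.
\end{proof}

\begin{lemma}\label{lem:parity}
If $C$ is acyclic, then conditioned on the probes in $T'$,
\[
\Pr[\,N_\lambda\text{ is odd for every link }\lambda\,]\le2^{-L}.
\]
\end{lemma}

\begin{proof}
Different links on the same element have disjoint sets $I_\lambda$. So a round belongs
to $I_\lambda$ for at most two links, one on each of its elements. Call the round
\emph{shared} if there are two such links, and \emph{private} if there is exactly one.
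The \emph{link graph} has a vertex for each link, and an edge for each shared round
that joins its two links.

A shared round lies strictly between two rounds of each of its segments, so it is a
crossing. Map each link to the segment that contains it. This sends distinct edges of
the link graph to distinct edges of the crossing graph. A cycle in the link graph
would therefore become a nonempty closed walk without repeated edges in the crossing
graph, which a forest does not have. So the link graph is a forest.

Different components of the link graph depend on the probes of disjoint sets of
rounds. It thus suffices to show, for a component with $m$ links, that their counts
$N_\lambda$ are all odd with probability at most $2^{-m}$.

\paragraph{Case 1: Some link of the component has a private round.}
Encode each probe by a bit. Modulo $2$, the count $N_\lambda$ is a constant plus the
sum of the bits of the rounds in $I_\lambda$. We claim that these $m$ sums are
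linearly independent over $\mathbb F_2$. Suppose that a nonempty subcollection adds up
to zero. The bit of every shared round must cancel, so the subcollection contains both
ends of each edge that it touches. By connectivity, it is the whole component. But
then the bit of the private round does not cancel. This proves the claim, and hence
the $m$ parities are independent and uniform. The probability is exactly $2^{-m}$.

\paragraph{Case 2: No link of the component has a private round.}
The component is a tree, so it has $m-1$ shared rounds. Each of them probes exactly
one of its two elements, and thus adds $1$ to exactly one of the counts. It follows
that the counts sum to $m-1$. On the other hand, a sum of $m$ odd numbers has the
parity of $m$. The probability is $0$.
\end{proof}

\subsubsection{Analysis: Proof of Lemma~\ref{lem:selection}}

By Lemmas~\ref{lem:links} and~\ref{lem:parity}, for any probes in $T'$, element $e$ is
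unselected in $T'$ with conditional probability at most $2^{-|T'|}$. We next identify
probes for which this probability is zero.

The arcs of $F\setminus C$ divide $T'$ into connected \emph{pieces}, say of sizes
$n_1,\dots,n_p$. Each piece is a consecutive subsequence inside one segment of $e$,
and $\sum_i(n_i-1)=|F\setminus C|$. Suppose that at least two rounds of a piece probe
$e$, and take the earliest two. They form a link $\lambda$ on $e$. All rounds of $e$
between them belong to the piece, so $I_\lambda$ is empty and $N_\lambda=0$ is even.
By Lemma~\ref{lem:links}, the conditional probability is zero.

In a piece of size $n$, at most one round probes $e$ with probability $(n+1)2^{-n}$,
independently across pieces. Moreover, $(n+1)2^{-n}\le(\frac34)^{n-1}$. Indeed, both
sides equal $1$ at $n=1$, and increasing $n$ by one multiplies the left-hand side by
$\frac{n+2}{2(n+1)}\le\frac34$. Removing the conditioning,
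\[
\Pr[\,e\text{ is unselected in }T'\,]
\le2^{-|T'|}\prod_{i=1}^p(n_i+1)2^{-n_i}
\le2^{-|T'|}\Big(\frac34\Big)^{|F\setminus C|}. \qed
\]

\section{Limitations}\label{sec:limits}

\subsection{The Flag Algorithm without Cuts}

If $|T'|\le3$, there cannot be links on two different elements. The link graph then
has no edges, and the proof of Lemma~\ref{lem:selection} goes through with
$C=\emptyset$. Thus the flag algorithm meets the requirement of a $\frac14$-OCS on all
subsets of at most three rounds, as is implicit in~\cite{GHHNYZ}. Any improvement of
the hardness bound $\frac14$ must therefore use larger subsets. The flag algorithm
itself already fails on four rounds.

\begin{proposition}\label{prop:example}
Algorithm~2 with $C=\emptyset$ is not a $\gamma$-OCS for any $\gamma\ge0$.
\end{proposition}

\begin{proof}
Take the instance from the introduction and $T'=\{1,3,7,9\}$. These rounds form four
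consecutive subsequences for $e$ of length one, so a $\gamma$-OCS must miss $e$ on
$T'$ with probability at most $\frac1{16}$.

Every link on $e$ has a private round among $2,6,8$, and has no shared round. The only
other possible links are $(1,7)$ on $f$ and $(3,9)$ on $g$, and both have
$I_\lambda=\{4,5\}$. If at most one of these two is present, the parities of all links
are independent and uniform, and Lemma~\ref{lem:links} gives $\frac1{16}$. Both are
present with probability $\frac1{16}$. In that case their counts sum to $2$, so they
are both odd with probability $\frac12$ rather than $\frac14$, and
Lemma~\ref{lem:links} gives $\frac18$. Overall, the probability is
$\frac{15}{16}\cdot\frac1{16}+\frac1{16}\cdot\frac18=\frac{17}{256}>\frac1{16}$.
\end{proof}

\subsection{A Barrier for Acyclic Cuts}

The proof of Theorem~\ref{thm:main} turns any $r$-cut constructor with $r\le1$ into a
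$\frac{1-r}4$-OCS. The next proposition shows that this cannot give more than
$\frac5{24}$.

\begin{proposition}
There is no $r$-cut constructor with $r<\frac16$, even if the instance is known in
advance.
\end{proposition}

\begin{proof}
Consider any instance with $T$ rounds in which exactly three elements appear, and any
acyclic cut set $C$. There are $|C|+3$ segments. Every round that is not a crossing is
the first or last round of a segment, so there are at most $2(|C|+3)$ such rounds. The
crossing graph is a forest, so there are at most $|C|+3$ crossings. Hence
$T\le3(|C|+3)$.

On the other hand, Eqn.~\eqref{eq:constructor} with $|F|=1$ says that each arc is cut
with probability at most $r$. There are at most $2T$ arcs, so $\E|C|\le2rT$. Together,
$T\le6rT+9$. Letting $T$ grow gives $r\ge\frac16$.
\end{proof}

\end{document}
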